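# Readout of an Atomic Qubit below the Rydberg-Decay Floor using Atomic Ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** An atomic ensemble can read out a single atom within microseconds by Rydberg blockade, but the measured atom may decay while it is excited. In existing schemes this causes an error of at least order $\gamma/\Omega$, where $\gamma$ is the Rydberg decay rate and $\Omega$ the single-atom Rabi frequency. We show that this floor can be removed, and we determine what replaces it. For a ground-state qubit driven for a total time $T$, every protocol has an error of at least $2\gamma/(4\gamma+\Omega^2T)$. We construct a protocol that attains this bound asymptotically, even though the ensemble's own Rydberg state decays. For a qubit stored in two Rydberg states, $N$ atoms reduce the error to order $\gamma/(\sqrt N\Omega)$, which is also optimal. With finite blockade, room-temperature lifetimes and otherwise ideal operations, three interrogations of 1.5 µs give an error below $1.1\times10^{-5}$. All results are analytical.

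---

Error correction in atom arrays needs measurements that are fast, accurate and free of atom loss. One atom scatters few photons, so it helps to let a Rydberg excitation control the optical response of many neighbors [1]. Xu *et al.* demonstrated this with about 400 atoms [2]. They prepared one Rydberg excitation in 3 µs with probability 0.93 and detected it in 6 µs with fidelity 0.92. The fidelity was limited by loss of the Rydberg atom during probing.

Later experiments separated the ensemble from the qubit [3] and reached an assignment fidelity of 99.81% with a small dressed register [4]. Petrosyan *et al.* proposed a register with a photon-counting error below $10^{-4}$, but their transfer step keeps the measured atom excited for 5 µs [5]. Vaknin *et al.* shortened the transfer and simulated an overall error just below $10^{-3}$ with 6 µs of integration [6]. In all these schemes, and in repeated readout through resonant gates [7], the measured atom spends at least a time of order $1/\Omega$ in its Rydberg state. Direct fluorescence avoids Rydberg decay and has reached a discrimination error of $4.1\times10^{-5}$, but with depumping of $2.9\times10^{-4}$, loss of $2.1\times10^{-4}$ and a window of up to 340 µs [8].

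Our scheme uses several known ideas. Repetition suppresses ancilla errors [9]. Ramsey interferometry on a Rydberg ancilla, with detuned pulses on the data atoms, has been used for stabilizer readout [10], and weakly dressed atoms have been coupled to Rydberg ancillas in Refs. [11,12]. Gaining information with little excitation is the principle of interaction-free measurement [13,14] and of cavity detection without scattering [15]. Our first lower bound is in the spirit of Ref. [14]. The new results are the optimal error laws for blockade readout and protocols that reach them with a decaying ensemble.

In this Letter, we prove three statements about the assignment error $\varepsilon=\frac12[P(0|1)+P(1|0)]$. First, for a ground-state qubit whose Rydberg laser is on for a total time $T$, any ancilla system and any protocol obey

$$\varepsilon\ \ge\ \frac{2\gamma}{4\gamma+\Omega^2T}. \tag{1}$$

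Second, with perfect blockade and $1/\Omega\ll T\ll1/\gamma$, an ensemble of unknown atom number achieves

$$\varepsilon=(2+o(1))\,\frac{\gamma}{\Omega^2T}. \tag{2}$$

Third, for a qubit stored in two Rydberg states, as in Ref. [2], the smallest error attainable with $N$ atoms satisfies

$$(0.12-o(1))\,\frac{\gamma}{\sqrt{N+1}\,\Omega}\ \le\ \varepsilon\ \le\ \Big(\frac\pi4+o(1)\Big)\frac{\gamma}{\sqrt N\,\Omega}. \tag{3}$$

The Supplementary Material (SM) gives the precise conditions and the proofs.

The first protocol reverses the usual roles: the ensemble holds the Rydberg excitation, and the measured atom is only weakly dressed. A laser detuned by $\Delta$ produces a light shift $\Omega^2/4\Delta$ with a Rydberg population of only $\Omega^2/4\Delta^2$. A phase of $\pi$ therefore costs an integrated Rydberg time $\pi/\Delta$, which falls as the pulse gets longer. The ensemble's excitation decays more often during a long pulse, but that leaves the qubit intact, so the measurement can be repeated. Decay bounds for entangling gates [16] count the Rydberg time of both atoms and do not restrict this strategy.

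Our model is as follows ($\hbar=1$). The measured atom, or data atom, has stable states $|0\rangle,|1\rangle$ and a Rydberg state $|r\rangle$. Each ensemble atom has stable states $|g\rangle,|s\rangle$ and a Rydberg state $|R\rangle$, and is driven separately from the data atom. While the data laser is on,

$$H=\frac{\Omega(t)}2\big(|r\rangle\langle1|+|1\rangle\langle r|\big)+|r\rangle\langle r|\Big(\Delta+\sum_jV_j|R\rangle\langle R|_j\Big), \tag{4}$$

with $|\Omega(t)|\le\Omega$ and unknown shifts $V_j\ge V>0$. The states $|r\rangle$ and $|R\rangle$ decay at rates $\gamma$ and $\gamma_a$. As in Refs. [5,6], a decayed atom is lost and takes no further part.

One round has four steps.

1. Prepare one excitation $|R\rangle$ in the ensemble by blockade [2,17]. With probability $p$ this fails and leaves no excitation.
2. Apply a pulse of area close to $\pi/2$ on $R\leftrightarrow s$.
3. Apply a detuned pulse of length $T$ to the data atom, which gives $|1\rangle$ a phase $\pi$ unless $|R\rangle$ blocks it. Then pump any residual population of $|r\rangle$ back to $|1\rangle$. This step lasts $T'$ in total.
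4. Apply a second $\pi/2$ pulse and detect optically whether $|R\rangle$ is present. If it is, we call the round positive.

The state $|0\rangle$ leaves the ensemble in $|s\rangle$, and $|1\rangle$ returns it to $|R\rangle$. The $R\leftrightarrow s$ pulses act on a single atom, so they need neither a known $N$ nor a coherent collective state. We treat them as ideal and instantaneous. The data atom is in a ground state during optical detection, so the loss that limited Ref. [2] now affects only the ensemble.

We allow the detector to miss $|R\rangle$ with probability $q_-$, and a round to be falsely positive with probability $q_+$. We repeat the round until $k$ positives have occurred, and then report 1. If $m$ rounds pass first, we report 0. Let $\lambda$ bound the probability of losing the data atom in one round, and let $\delta$ bound the probability of a negative round with $|1\rangle$ intact. Then

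$$\varepsilon\le\frac12\left[\frac{k\lambda}{1-\delta}+\binom m{k-1}\delta^{\,m-k+1}+\binom mk q_+^{\,k}\right]. \tag{5}$$

For $k=1$, $\lambda$ may be replaced by $\lambda'$, the probability that the atom is lost and the round is negative. Repetition suppresses the last two terms. For strong blockade, long pulses and ideal preparation and detection,

$$\lambda\simeq\frac{2\pi^2\gamma}{\Omega^2T},\qquad \lambda'\simeq\frac{\pi^2\gamma}{\Omega^2T}. \tag{6}$$

Table I evaluates the full bounds, which are given in the SM.

| $V/2\pi$ | $T,\ t_r,\ T'$ (µs) | $p,\ q_-,\ q_+$ | $k,\ m$ | Error $\varepsilon$ | Loss of $\lvert1\rangle$ |
|---|---|---|---|---|---|
| 1 GHz | 1.2, 0.15, 1.5 | 0, 0, 0 | 1, 3 | $1.1\times10^{-5}$ | $3.5\times10^{-5}$ |
| 200 MHz | 1.2, 0.15, 1.5 | 0, 0, 0 | 1, 6 | $1.7\times10^{-5}$ | $4.2\times10^{-5}$ |
| 1 GHz | 5.4, 0.3, 5.7 | 0, 0, 0 | 1, 7 | $3.1\times10^{-6}$ | $7.8\times10^{-6}$ |
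| 1 GHz | 1.2, 0.15, 1.5 | 0.01, 0.01, 0.001 | 2, 5 | $4.4\times10^{-5}$ | $7.1\times10^{-5}$ |
| 1 GHz | 1.2, 0.15, 1.5 | 0.07, 0.08, 0.10 | 11, 25 | $2.7\times10^{-4}$ | $4.8\times10^{-4}$ |

**Table I.** Upper bounds for $\Omega/2\pi=10$ MHz and the room-temperature lifetimes $1/\gamma=190$ µs and $1/\gamma_a=176$ µs used in Ref. [6]. Here $T$ is the pulse length per round and $t_r$ its ramp time. The last row takes its preparation and detection errors from Ref. [2].

At the same Rabi frequency, the five-ancilla transfer of Ref. [6] holds the data atom in $|r\rangle$ for 0.32 µs and loses it with probability $1.7\times10^{-3}$. The first row of Table I lowers this loss about fifty-fold. Its error is also below anything achievable within the duration of one resonant $2\pi$ pulse, for which Eq. (1) gives about $2.7\times10^{-5}$.

With perfect blockade, the error keeps falling until $T\sim1/\gamma_a$. There $\delta$ is still a small constant, and $O(\log(\Omega/\gamma))$ rounds give $\varepsilon=O(\gamma\gamma_a/\Omega^2)$, which is quadratic in the decay rates. At finite $V$, the improvement stops when $\Delta$ approaches $V$, at an error of order $\gamma/V$. For a given pulse length, the simple round exceeds Eq. (1) by a factor $\pi^2/4$. Splitting it into several pulses with smaller phases removes this factor and gives Eq. (2).

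We now turn to a qubit stored in Rydberg states $|{\uparrow}\rangle,|{\downarrow}\rangle$. Such a qubit is already decaying when the readout begins. Transferring it to ground states with $\pi$ pulses, and guessing if it is lost, costs an error $\pi\gamma/4\Omega$. The ensemble can make a copy faster, provided that $|{\uparrow}\rangle$ blockades it and $|{\downarrow}\rangle$ does not. We first apply a collective $\pi$ pulse on $g\leftrightarrow R$, which takes only $\pi/(\sqrt N\Omega)$. We then transfer the qubit to ground states and test for each of them as above. The copy is used only if both tests are negative. This gives

$$\varepsilon\le\frac{\pi\gamma}{4\sqrt N\,\Omega}+fq, \tag{7}$$

where $f=O(\gamma/\Omega)$ is the probability that the copy is needed and $q$ is the error in storing and reading it. The copy can therefore be much less accurate than the final result.

In summary, Rydberg decay does not impose an error of order $\gamma/\Omega$ on ensemble-assisted readout. The optimal error is $2\gamma/\Omega^2T$ for ground-state qubits and of order $\gamma/\sqrt N\Omega$ for Rydberg qubits. The gain is in accuracy and atom survival, at some cost in speed, since each round needs a preparation and a detection. With $m$ ensembles prepared in advance in $|s\rangle$, and each result shelved in a ground state, the latency is $mT'$ plus one detection and the loss is at most $m\lambda$.

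These are results within a model, and they have not been tested experimentally. Table I requires a more compact ensemble than that of Ref. [2], and a state pair without resonant exchange. Ancilla dephasing, pulse errors and blackbody transfer from $|R\rangle$ would add to $q_\pm$. Noise on the data laser is not included. Neither is intermediate-state scattering, so the data atom should be driven by a one-photon transition or through a closed optical cycle.

## Supplementary material

### Detuned pulse on the data atom

The envelope $\Omega(t)$ is a trapezoid of height $\Omega$ and length $T$, with linear ramps of length $t_r$. Thus $\int\Omega(t)^2dt=\Omega^2T_e$, where $T_e=T-4t_r/3$. For a target phase $\phi$, set

$$\Delta=\frac{\Omega^2T_e}{4\phi},\qquad \kappa=\frac{\Omega}{2\Delta^2t_r},\qquad \eta=\frac{4\kappa}{1-\kappa\Omega/\Delta},$$

$$X=\Big(\sqrt{\phi/\Delta}+\eta\sqrt{T'}\Big)^2,\qquad \zeta=\tfrac12\sqrt{\gamma X}. \tag{S1}$$

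We assume $\kappa\Omega<\Delta$. The atom starts in $|1\rangle$ and sees a constant detuning $D=\Delta/y$, with $0<y\le1$.

**Evolution without decay.** Define $\tan\theta=\Omega(t)/D$, $W=\sqrt{D^2+\Omega(t)^2}$ and $U=(W-D)/2$. The dressed states are

$$|-\rangle=\cos\tfrac\theta2|1\rangle-\sin\tfrac\theta2|r\rangle,\qquad |+\rangle=\sin\tfrac\theta2|1\rangle+\cos\tfrac\theta2|r\rangle .$$

Writing $\psi_0=e^{i\int U}(c_-|-\rangle+c_+|+\rangle)$ gives

$$\dot c_-=-\tfrac12\dot\theta c_+,\qquad \dot c_+=-iWc_++\tfrac12\dot\theta c_- .$$

The function $h=\dot\theta/2W=D\dot\Omega(t)/2W^3$ is monotone on each ramp, vanishes elsewhere, and obeys $|h|\le\kappa y^2$. Its total variation, including jumps, is at most $4\kappa y^2$. We integrate

$$c_+(t)=\int_0^te^{-i\int_{t'}^tW}\,W h\,c_-\,dt'$$

by parts and use $\frac12\int|\dot\theta|\,dt\le\Omega/\Delta$. This gives

$$\sup|c_+|\le4\kappa y^2+\kappa\,(\Omega/\Delta)\sup|c_+| .$$

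Hence $|c_+|\le\eta y^2$ and $|c_--1|\le\eta\Omega/\Delta$.

The Rydberg amplitude is then at most $\Omega(t)/2D+\eta y^2$. By Minkowski's inequality, the Rydberg population integrated over $[0,T']$ is at most $y^2X$. Expanding the square root in $U$ gives the phase bounds

$$y\phi\Big(1-\frac{\Omega^2}{4\Delta^2}\Big)\le\int U\,dt\le y\phi. \tag{S2}$$

**Effect of decay.** Let $\psi$ be the unnormalized state conditioned on no decay. Let $L=\gamma\int|\langle r|\psi\rangle|^2dt$ be the loss probability, and let $L_0$ be the same integral for $\psi_0$. Differentiating $\langle\psi_0|\psi\rangle$ and $\|\psi\|^2$ gives

$$\|\psi-\psi_0\|^2=\gamma\,\mathrm{Re}\!\int\langle\psi_0|r\rangle\langle r|\psi\rangle\,dt-L\ \le\ \sqrt{LL_0}-L .$$

Therefore $L\le L_0$ and $\|\psi-\psi_0\|\le\sqrt{L_0}/2$. At time $T'$, before the repumping is applied,

$$L\le y^2\gamma X,\qquad |\langle r|\psi\rangle|\le y(\eta y+\zeta),\qquad \big|\langle1|\psi\rangle-e^{i\int U}\big|\le\frac{\eta\Omega}\Delta+\zeta. \tag{S3}$$

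**Sudden loss of the blockade.** Suppose that $D$ drops from $\Delta+V_j$ to $\Delta$ at an arbitrary time, and put $v=\Delta/(\Delta+V)$. The angle between the Bloch vector and the precession axis changes only when the axis moves. The polar angle of the Bloch vector is therefore at most $\theta(t)$ plus the total variation of $\theta$ so far, which is twice the upward variation of $\theta$.

That upward variation is at most $(1+v)\Omega/\Delta$. The Rydberg population thus never exceeds $(1+v)^2\Omega^2/\Delta^2$, and $L\le L_0$ gives

$$L\le\gamma T'(1+v)^2\,\Omega^2/\Delta^2. \tag{S4}$$

### Loss and error in one round

The index $j$ of the excited ensemble atom is conserved, and the detection is diagonal in $j$. It suffices to bound each $j$ separately. Take $\phi=\pi$.

The first pulse prepares $\sqrt w|s\rangle+\sqrt{1-w}|R\rangle$, with $w=1/(1+e^{\gamma_aT'})\le\frac12$. If $|R\rangle$ does not decay, both amplitudes equal $\sqrt w$ at time $T'$. It decays with probability $1-2w\le d$, where $d=\gamma_aT'/2$. The second pulse maps $(|s\rangle+|R\rangle)/\sqrt2$ to $|s\rangle$. The data state $|0\rangle$ therefore never leaves an atom in $|R\rangle$, so ancilla decay causes no false positives.

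For the data state $|1\rangle$ there are four cases.

- No excitation was prepared (probability $p$). Then Eq. (S3) holds with $y=1$.
- The ancilla is in $|s\rangle$ (probability $(1-p)w$). Again $y=1$.
- The ancilla stays in $|R\rangle$ (probability $(1-p)w$). Then $y\le v$. The repumping is blockaded, so we count the residual population of $|r\rangle$ as lost.
- The ancilla decays (probability at most $d$). Then Eq. (S4) holds.

Adding these cases gives

$$\lambda=\tfrac12\gamma X(1+v^2+p)+Y,\qquad Y=d\gamma T'(1+v)^2\frac{\Omega^2}{\Delta^2}+v^2(\eta v+\zeta)^2. \tag{S5}$$

To bound $\lambda'$, take $p=q_-=0$. Let $b_s(t)$ and $b_R(t)$ be the Rydberg amplitudes in the second and third cases. Loss at time $t$, followed by a final ancilla state $|s\rangle$, has probability density $\gamma w|b_s+b_R|^2/2$. Minkowski's inequality and Eq. (S3) give

$$\lambda'\le\tfrac14\gamma X(1+v)^2+Y. \tag{S6}$$

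To bound $\delta$, let $A_s$ and $A_R$ be the final amplitudes of $|1\rangle$ in the same two cases. Without any jump, the ancilla ends in $|s\rangle$ with probability at most $|A_s+A_R|^2/4$. By Eq. (S2), the two dynamical phases differ from opposition by at most $\pi(v+\Omega^2/4\Delta^2)$. Adding failed preparation, missed detection, ancilla decay and repumping events gives

$$\delta=p+q_-+d+(\eta+\zeta)^2+\left[\frac\pi2\Big(v+\frac{\Omega^2}{4\Delta^2}\Big)+\frac{\eta\Omega}\Delta+\zeta\right]^2. \tag{S7}$$

For the first row of Table I, $\Delta/2\pi=50$ MHz, $v=1/21$, $\eta\approx8.5\times10^{-3}$ and $\gamma X\approx6.4\times10^{-5}$. These give $\delta<0.0137$, $\lambda<3.4\times10^{-5}$ and $\lambda'<1.92\times10^{-5}$.

### Repeated detection

Each round uses a freshly prepared ensemble, and we assume that the bounds $p$ and $q_\pm$ hold regardless of earlier rounds. For the state $|0\rangle$, an error needs $k$ false positives among $m$ rounds. This has probability at most $\binom mkq_+^k$.

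For the state $|1\rangle$, each round that starts with an intact atom ends in a positive result or in loss with probability at least $1-\delta$. The expected number of such rounds before stopping is at most $k/(1-\delta)$. The total loss probability is therefore at most $k\lambda/(1-\delta)$.

If the atom is never lost, an error needs $m-k+1$ negative rounds. This has probability at most $\binom m{k-1}\delta^{m-k+1}$, which proves Eq. (5). For $k=1$, a loss in a positive round does not change the result, so $\lambda'$ can replace $\lambda$.

### Lower bound for a ground-state qubit

We allow an arbitrary ancilla system, with any initial state independent of the qubit and with any dynamics, measurements and feedback. We also allow arbitrary qubit rotations and arbitrary further dynamics of $|r\rangle$, including repumping. We assume only the following.

- The qubit states do not interact with the ancillas, and the result is read from the ancillas.
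- The atom leaves the qubit subspace only through the coupling $1\leftrightarrow r$, with $\int|\Omega(t)|^2dt\le\Omega^2T$.
- The state $|r\rangle$ decays at rate $\gamma$ into a state that interacts with nothing.

Purify the ancillas and fix a measurement record, which also fixes all controls. In the absence of the data atom, the ancillas then evolve by linear maps $K(t',t)$. At the final time $t_f$, they reach an unnormalized vector $\chi$.

Now let the data atom start in $|i\rangle$, and consider the part of the joint state in which it has made no jump. Let $|i(t)\rangle$ be the initial qubit state evolved by the qubit rotations alone. Let $x(t)$ and $b(t)$ be the ancilla vectors multiplying $|i(t)\rangle$ and $|r\rangle$.

The vector $x$ evolves freely, apart from a source term $-\frac i2\Omega^*(t)\langle i(t)|1\rangle\,b(t)$. Hence

$$\chi=x(t_f)+\frac i2\int\Omega^*(t)\,\langle i(t)|1\rangle\,K(t_f,t)\,b(t)\,dt. \tag{S8}$$

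A decay at time $t$ leaves the ancillas in $\sqrt\gamma\,b(t)$, after which they evolve freely. All other histories add positive terms to the final ancilla state $\rho_i$. For every vector $\xi$, therefore,

$$\langle\xi|\rho_i|\xi\rangle\ \ge\ |\langle\xi|x(t_f)\rangle|^2+\gamma\int|\langle\xi|K(t_f,t)b(t)\rangle|^2dt .$$

Applying the Cauchy–Schwarz inequality to Eq. (S8) gives

$$|\langle\xi|\chi\rangle|^2\le\Big(1+\frac{\Omega^2T}{4\gamma}\Big)\langle\xi|\rho_i|\xi\rangle .$$

Thus both $\rho_0$ and $\rho_1$ are at least $\frac{4\gamma}{4\gamma+\Omega^2T}|\chi\rangle\langle\chi|$ as operators. Whatever answer is given on this common part is wrong for one of the two inputs. Since $\|\chi\|^2$ sums to one over the records,

$$P(0|1)+P(1|0)\ge\frac{4\gamma}{4\gamma+\Omega^2T},$$

which is Eq. (1).

### Reaching the lower bound

Take perfect blockade, $p=q_\pm=0$ and $\gamma_a=O(\gamma)$. Let $\Lambda=\Omega/\gamma\to\infty$ with $\Omega T=\Lambda^a$, for any fixed $0<a<1$. Here $T$ is the total laser time over all rounds. The ramps and the repumping last a time of order $1/\Omega$.

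Consider a pulse with fixed phase $\phi$ whose length $\tau$ is a fixed fraction of $T$. By Eqs. (S2) and (S3), it multiplies the ancilla state $|s\rangle$ by $e^{i\phi}$ when the data state is $|1\rangle$. The error is $O(\Lambda^{-c})$ for some $c>0$ that depends only on $a$. With the ancilla in $|s\rangle$, the loss probability is at most $(1+o(1))\,4\gamma\phi^2/\Omega^2\tau$. By Eq. (S4), histories with an ancilla decay add only $o(\gamma/\Omega^2T)$ to the loss.

Fix an integer $M$ and a number $0<\sigma<1$. The first round consists of $M$ pulses of length $\tau=(1-\sigma)T/M$. Each is preceded by an $R\leftrightarrow s$ rotation and followed by repumping.

Let $\alpha_0$ and $\alpha_1$ be the ideal ancilla states for the two data states, and define

$$u=\langle\alpha_0|\alpha_1\rangle,\qquad z=\langle\alpha_0|s\rangle\langle s|\alpha_1\rangle .$$

A pulse changes $u$ to $u+(e^{i\phi}-1)z$. The preceding rotation preserves $u$ and can set $z$ to any point in the numerical range of $|\alpha_1\rangle\langle\alpha_0|$. The numerical range of a $2\times2$ matrix $A$ is the filled ellipse with foci at its eigenvalues $\mu_{1,2}$ and minor axis $(\operatorname{tr}A^\dagger A-|\mu_1|^2-|\mu_2|^2)^{1/2}$ [18]. Here it is the set $|z|+|z-u|\le1$.

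For pulses $n=0,\dots,M-1$, choose

$$\phi_0=\pi,\qquad \sin\frac{\phi_n}2=\frac1n\quad(n\ge1),\qquad z_n=-\frac1{M(e^{i\phi_n}-1)} .$$

Each pulse lowers $u$ by $1/M$, so $u=1-n/M$ before pulse $n$. These choices are allowed. For $n=0$, $z_0=1/2M$ lies in $[0,1]$. For $n\ge1$, $|z_n|=n/2M$, so

$$|z_n|+|z_n-u|\le u+2|z_n|=1 .$$

After the last pulse, $u=0$. A final rotation maps the actual no-decay state for data $|0\rangle$ to $|s\rangle$, so there are no false positives. The round is negative with $|1\rangle$ intact with probability $o(1)$.

Up to the corrections above, loss during pulse $n$ requires the ancilla to be in $|s\rangle$, which has probability $|\langle s|\alpha_1\rangle|^2$. After the loss, the ancilla evolves as it would for data $|0\rangle$. It therefore gives a negative result with probability $|\langle\alpha_0|s\rangle|^2+o(1)$. The product of these probabilities is $|z_n|^2+o(1)$, and so

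$$\lambda'\le(1+o(1))\,\frac{4\gamma}{(1-\sigma)\Omega^2T}\cdot\frac1M\sum_{n=0}^{M-1}\frac{(\phi_n/2)^2}{\sin^2(\phi_n/2)}. \tag{S9}$$

Since $\phi_n\to0$, the average in Eq. (S9) tends to 1 as $M\to\infty$.

Divide the remaining time $\sigma T$ among a fixed number $m>2/c$ of simple rounds, and use $k=1$. They are reached with an intact $|1\rangle$ only with probability $o(1)$, so their losses add $o(\gamma/\Omega^2T)$. The probability that all of them are negative with the atom intact is $O(\Lambda^{-cm})=o(\Lambda^{-2})$, which is also negligible.

Thus $\varepsilon\le\lambda'/2+o(\gamma/\Omega^2T)$. Letting $M\to\infty$ and $\sigma\to0$ after $\Lambda\to\infty$, and comparing with Eq. (1), proves Eq. (2).

### Readout of a Rydberg qubit

Both qubit states decay at rate $\gamma$, and the decay products carry no accessible information. The $N$ ensemble atoms start in the collective ground state $|G\rangle=|g\cdots g\rangle$. The laser couplings out of $|g\rangle$, and out of the qubit's Rydberg subspace, have single-atom Rabi frequency at most $\Omega$. We take $\gamma_a=O(\gamma)$ and $\sqrt N\gamma/\Omega\to0$.

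**Upper bound.** Assume perfect blockade within the ensemble and by $|{\uparrow}\rangle$, and no interaction between $|{\downarrow}\rangle$ and $|R\rangle$. The copying pulse lasts $t_c=\pi/\sqrt N\Omega$. It excites the ensemble for $|{\downarrow}\rangle$. For $|{\uparrow}\rangle$, it does so only if the qubit decays during the pulse, which contributes a probability of at most

$$\gamma\int_0^{t_c}\sin^2\frac{\sqrt N\Omega(t_c-t)}2\,dt=\frac{\gamma t_c}2 .$$

Next, transfer ${\uparrow}\to0$ and ${\downarrow}\to1$, and read the copy. Test for $|1\rangle$, exchange the two qubit states, and test again. With $q_+=0$, a positive test is always correct. Both tests are negative with probability $f=O(\gamma/\Omega)$, which includes decay before and during the transfer.

Apart from the event just computed, the copy is wrong with probability at most $q$, independently of the data atom. Averaging over the two inputs gives Eq. (7). If the copy is shelved in $|s\rangle$ by a $\pi$ pulse and then detected ideally, $q=O(\gamma/\Omega)$. Then $fq=o(\gamma/\sqrt N\Omega)$, which proves the upper bound in Eq. (3).

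**Lower bound.** Allow any interactions between excited atoms, any rotations within the qubit subspace, and any measurements or dissipation acting on levels reached by the lasers. Let $\Pi$ project onto the qubit's Rydberg subspace, with the ensemble in $|G\rangle$ and no record produced.

Apart from qubit decay, only the lasers couple out of this subspace. The two lasers lead to orthogonal states, so their combined coupling has norm at most $\tilde\Omega/2$, where $\tilde\Omega=\sqrt{N+1}\,\Omega$. At zeroth order in $\gamma$, the angle $\arccos\|\Pi\psi\|$ therefore grows at a rate of at most $\tilde\Omega/2$. After a qubit decay, the same rate bounds the angle between the apparatus and its initial state.

Set $t_0=\pi/6\tilde\Omega$. For either input, the qubit is lost by time $t_0$ with probability at least

$$P=(1-o(1))\,\gamma t_0\cos^2\frac\pi{12}.$$

Conditioned on this loss, the apparatus is within Bures angle $\pi/12+o(1)$ of its initial pure state. The two conditional states are therefore within angle $\pi/6+o(1)$ of each other, and their trace distance is at most $\frac12+o(1)$. No later operation can increase that distance. Hence

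$$\varepsilon\ge(1-o(1))\frac P4\ge(0.12-o(1))\frac{\gamma}{\tilde\Omega},$$

which completes Eq. (3).

## References

[1] G. Günter *et al.*, Phys. Rev. Lett. **108**, 013002 (2012).

[2] W. Xu, A. V. Venkatramani, S. H. Cantú, T. Šumarac, V. Klüsener, M. D. Lukin, and V. Vuletić, Phys. Rev. Lett. **127**, 050501 (2021).

[3] T. Šumarac *et al.*, arXiv:2601.06345.

[4] K. Srakaew *et al.*, arXiv:2608.06970.

[5] D. Petrosyan, S. Norrell, C. Poole, and M. Saffman, arXiv:2406.07356.

[6] Y. Vaknin, R. Finkelstein, O. Firstenberg, and A. Retzker, arXiv:2604.13158.

[7] R. Finkelstein *et al.*, Nature **634**, 321 (2024); R. B.-S. Tsai *et al.*, arXiv:2603.21643.

[8] X.-Z.-Q. Zeng *et al.*, arXiv:2608.17189.

[9] D. B. Hume, T. Rosenband, and D. J. Wineland, Phys. Rev. Lett. **99**, 120502 (2007).

[10] Y. Wang *et al.*, arXiv:2605.10924.

[11] F. Motzoi and K. Mølmer, arXiv:1801.07241.

[12] D. V. Vasilyev, A. Grankin, M. A. Baranov, L. M. Sieberer, and P. Zoller, arXiv:2006.00214.

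[13] P. Kwiat, H. Weinfurter, T. Herzog, A. Zeilinger, and M. A. Kasevich, Phys. Rev. Lett. **74**, 4763 (1995).

[14] S. Massar, G. Mitchison, and S. Pironio, arXiv:quant-ph/0102116.

[15] J. Volz, R. Gehr, G. Dubois, J. Estève, and J. Reichel, Nature **475**, 210 (2011).

[16] J. H. Wesenberg, K. Mølmer, L. Rippe, and S. Kröll, Phys. Rev. A **75**, 012304 (2007); G. Doultsinos, A. Delakouras, and D. Petrosyan, arXiv:2512.13379.

[17] M. D. Lukin *et al.*, Phys. Rev. Lett. **87**, 037901 (2001).

[18] C.-K. Li, Proc. Amer. Math. Soc. **124**, 1985 (1996).
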